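\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\sU}{\mathsf U}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\leads}{\rightsquigarrow}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\rank}{rank}

\title[Finite orbits control the number of generators]{Finite orbits control the number of generators of graph and groupoid C*-algebras}
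\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $C^*$-algebra of a finitely aligned higher-rank graph is generated by $m\ge2$ self-adjoint elements if and only if it has no quotient $C(\T^r)\otimes M_n$ with $r>(m-1)n^2$. More generally, we give an exact criterion for ample groupoids whose finite orbits have torsion-free abelian isotropy, and a sharp sufficient condition for arbitrary ample groupoids. In particular, every second countable ample groupoid with no finite orbits has a singly generated $C^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

For a $C^*$-algebra $A$, let $\gen(A)$ be the least number of self-adjoint elements that generate $A$. Thus $A$ is singly generated exactly when $\gen(A)\le2$. Computing this number is the $C^*$-algebraic counterpart of Kadison's generator problem for von Neumann algebras (see \cite{Nagisa,TW}). Homogeneous quotients with large spectrum force it to be large. Elliott, Li and Niu recently showed that it can exceed $2$ even for simple separable algebras \cite{ELN1}.

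Curda, Gonzales and Wu proved that the $C^*$-algebra of every countable directed graph is singly generated \cite{CGW}. They point out that this fails for $k$-graphs, since $C(\T^k)$ is a $k$-graph algebra. We show that homogeneous quotients are the only obstruction for $k$-graphs, and we find the exact threshold.

\begin{introthm}\label{thm:kgraph}
Let $\Lambda$ be a countable finitely aligned $k$-graph and let $m\ge2$. Then $\gen(C^*(\Lambda))\le m$ if and only if $C^*(\Lambda)$ has no quotient isomorphic to $C(\T^r)\otimes M_n$ with $r>(m-1)n^2$. One always has $\gen(C^*(\Lambda))\le k+1$.

If $\Lambda$ is row-finite with no sources, then $C^*(\Lambda)$ is singly generated if and only if it has no non-zero representation of dimension less than $\sqrt k$.
\end{introthm}

The case $k=1$ is the theorem of \cite{CGW}. Our method applies to all ample groupoids. These are assumed to be second countable, but they need not be Hausdorff, amenable or minimal. We write $C^*(G)$ for the full $C^*$-algebra, so the upper bounds pass to the reduced one.

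\begin{introthm}\label{thm:edges}
Let $G$ be an ample groupoid, let $E\subseteq G$ be an open set which together with the units generates $G$, and let $m\ge2$. Suppose that every finite orbit $O$ satisfies
\begin{equation}\label{eq:edges}
|E\cap s^{-1}(O)|<(m-1)|O|^2+|O|\,.
\end{equation}
Then $\gen(C^*(G))\le m$.
\end{introthm}

Nothing is required of the infinite orbits. For the groupoid of a partially defined local homeomorphism of a zero-dimensional space, the graph of the map is a generating set with at most $|O|$ arrows over $O$. Hence all these groupoids have singly generated $C^*$-algebras. This class contains the graph algebras and the Exel--Laca algebras (see \cite{Renault}). When $E$ generates $G$ freely, condition \eqref{eq:edges} is also necessary (Corollary~\ref{cor:free}). For example, \emph{the full crossed product of an action of $\F_k$ on the Cantor set is singly generated if and only if every orbit has at least $k$ points.}

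Theorem~\ref{thm:kgraph} rests on a criterion that refers to no generating set. Write $[x]$ for the orbit and $\Gamma_x$ for the isotropy group of a unit $x$. Suppose that the isotropy groups on finite orbits are torsion-free abelian. If $[x]$ is finite and $\Gamma_x$ is finitely generated, then extending a basis along bisections gives a homomorphism $\theta_y\colon\Gamma_x\to\Gamma_y$ for each $y$ near $x$ with $|[y]|=|[x]|$. We call $x$ \emph{tame} if $\Gamma_x$ is finitely generated and, for all such $y$ sufficiently close to $x$, the map $\theta_y$ is either surjective or not injective.

\begin{introthm}\label{thm:abelian}
Let $G$ be an ample groupoid whose isotropy groups on finite orbits are torsion-free abelian, and let $m\ge2$. Then $\gen(C^*(G))\le m$ if and only if every $x$ with finite orbit satisfies
\begin{equation}\label{eq:rank}
\rank\Gamma_x\le(m-1)\,|[x]|^2,\quad\text{and $x$ is tame if equality holds.}
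\end{equation}
\end{introthm}

Tameness is a real restriction. Let $X=\{0,1,\frac12,\frac13,\dots\}$ and let $G\subseteq X\times\Z$ be the group bundle with fibre $2\Z$ at $0$ and $\Z$ elsewhere. Each orbit gives the singly generated quotient $C(\T)$, but $C^*(G)$ is not singly generated.

We briefly review related work. Single generation is known for separable unital $\mathcal Z$-stable algebras \cite{TW}, separable AF algebras \cite{T21} and Villadsen algebras of the first type \cite{LNR}. It is also known under several comparison hypotheses \cite{BCC,ELN2,Ma}, and for free minimal actions of finitely generated amenable groups with the uniform Rokhlin property and comparison of open sets \cite{ELN3}. Apart from \cite{CGW}, the work closest to ours is that of Bouwen, Castillejos and Curda \cite{BCC}. They treat reduced crossed products of Cantor systems with a faithful trace, assuming that some subgroup has a simple monotracial crossed product with comparison. By Theorem~\ref{thm:edges}, it suffices that the action has no finite orbit. The results just listed do not address how finite orbits interact with the rest of a groupoid. That is our main difficulty, because single generation does not pass to extensions.

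The idea of the proof is to regard a tuple of self-adjoint elements as storage space. One self-adjoint element can be spent on recording a partition of the unit space. The others then break into matrix entries, each of which can hold further data. An element $w(1+h)$, with $w$ unitary and $h$ small and self-adjoint, records both $w$ and $h$, so a unitary costs only one self-adjoint entry. We store the bisections of $G$ one at a time by small perturbations, and keep an exact account of the remaining space. An orbit with $n$ points has room for $(m-1)n^2$ arrows in addition to a spanning tree.

Several ingredients are borrowed. Packing generators into matrix entries goes back to Olsen and Zame \cite{OZ} (see also \cite{Nagisa}), and measuring the area they occupy is the approach of Shen \cite{Shen} and of \cite{BCC}. Polar decompositions are used in a similar way in \cite[Section~3]{CGW}. The passage from approximate to exact generation, and the manifold of irreducible tuples used in our lower bounds, appear in Thiel's work \cite{T21,T23}. Contracting trees in a generating set is familiar from the theory of cost \cite{Gaboriau}.

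Section~\ref{sec:prelims} fixes conventions and lists the elementary perturbations. Section~\ref{sec:infinite} sets up the accounting and treats groupoids with no finite orbits. Section~\ref{sec:isotropy} deals with the isotropy on finite orbits, and Section~\ref{sec:proof} proves the three theorems.

\section{Preliminaries and basic facts - slots}\label{sec:prelims}

\begin{defin}
An \emph{ample groupoid} is a second countable \'etale groupoid $G$ whose unit space $X$ is locally compact, Hausdorff and zero-dimensional. By a \emph{bisection} we always mean a compact open subset of $G$ on which the source and range maps $s,r$ are injective.
\end{defin}

There are countably many bisections, and they form a basis for the topology. We identify a bisection with its indicator function, which is a partial isometry in $C^*(G)$. Products, inverses and disjoint unions of bisections become products, adjoints and sums, and the bisections span a dense subspace of $C^*(G)$ (see \cite{Paterson}). We write $u(x)$ for the image of $x\in s(u)$ under the partial homeomorphism defined by $u$.

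\begin{notation}\label{not:orbits}
Fix $m\ge2$. Put $c(O)\coloneqq(m-1)|O|^2$ for a finite set $O\subseteq X$, and $c(x)\coloneqq c([x])$.

Suppose that $|[x]|=n<\infty$. Choose bisections $t_1,\dots,t_n$ with a common source $p\ni x$ and disjoint ranges, where $t_1=p$. If $y\in p$ and $|[y]|=n$, then $[y]=\{t_1(y),\dots,t_n(y)\}$. Restriction to this orbit is a surjection
\[
\pi_y\colon C^*(G)\to M_n(C^*(\Gamma_y))\,.
\]
For a bisection $u$, the $(i,j)$ entry of $\pi_y(u)$ is the element of $\Gamma_y\cap t_i^{-1}ut_j$ if there is one, and $0$ otherwise.

Since $[y]\cap p=\{y\}$, a bisection containing $\gamma\in\Gamma_x$ contains an element $\gamma(y)\in\Gamma_y$ for all such $y$ close to $x$. Any two choices agree near $x$, and any relation among finitely many elements of $\Gamma_x$ persists near $x$. In particular, tameness does not depend on the choices made in defining $\theta_y$.
\end{notation}

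Adjoining a unit at infinity to $G$ replaces $C^*(G)$ by $C^*(G)+\mathbb C1$, and preserves \eqref{eq:edges} and \eqref{eq:rank}. If this algebra is generated by $1$ and $m$ self-adjoint elements, then subtracting their scalar parts gives $m$ generators of $C^*(G)$. For the upper bounds we may therefore assume that $X$ is compact, and look for $a\in C^*(G)_\sa^m$ with $C^*(1,a)=C^*(G)$.

\subsection{Slots}
Let $A$ be a unital $C^*$-algebra. For projections $p,q$ and a partial isometry $u$ in $A$, we call the spaces
\begin{gather*}
\sS(p)\coloneqq(pAp)_\sa\,,\qquad \sM(q,p)\coloneqq qAp\,,\\
\sU(u)\coloneqq\{w\in A: w^*w=u^*u,\ ww^*=uu^*\}
\end{gather*}
\emph{slots}. Their base points are $0$, $0$ and $u$. The first two kinds are called \emph{linear}.

\begin{defin}
A \emph{scheme} $\Sigma$ consists of a finite set $F\subseteq A$ of \emph{constants} and a finite list of slots $Z_1,\dots,Z_l$. Elements of $C^*(1,F)$ are called \emph{known}. A tuple $a\in A_\sa^m$ \emph{carries} $\Sigma$ if there is a continuous map $\Phi$ from a neighbourhood of the base point of $\prod_iZ_i$ to $A_\sa^m$, sending the base point to $a$, such that
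\[
F\cup\{z_1,\dots,z_l\}\subseteq C^*(1,\Phi(z))
\]
for every $z$ in this neighbourhood. We write $\Sigma\leads\Sigma'$ if every tuple carrying $\Sigma$ is a limit of tuples carrying $\Sigma'$.
\end{defin}

This relation is transitive. It allows us to replace $F$ by any finite set of known elements.

\begin{lemma}\label{lem:moves}
Each of the following replacements turns a scheme $\Sigma$ into a scheme $\Sigma'$ with $\Sigma\leads\Sigma'$. Here $u$ is a partial isometry, $e=u^*u$ and $f=uu^*$.
\begin{enumerate}[(a)]
\item For known projections $p,q,q'$ with $pq=0$, and a known partial isometry $t$ with $t^*t=p$, in either direction:
\begin{align*}
\sS(p+q)&\leftrightarrow\sS(p),\sS(q),\sM(q,p), & \sM(p,p)&\leftrightarrow\sS(p),\sS(p),\\
\sM(q',p+q)&\leftrightarrow\sM(q',p),\sM(q',q), & \sM(q',p)&\leftrightarrow\sM(p,q'),\\
\sM(p,q')&\leftrightarrow\sM(tt^*,q'), & \sS(p)&\leftrightarrow\sS(tt^*).
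\end{align*}
\item For orthogonal projections $p_i$: $\ \sS(p_1+\dots+p_l)\to\sS(p_1),\dots,\sS(p_l)$, and the $p_i$ are added to the constants.
\item $\sM(f,e)\to\sU(u),\sS(f)$.
\item $\sM(f,e),\sS(e)\to\sM(f,e),\sU(u)$.
\item If $e=e_1+e_2$ and the projections $e_i$ and $ue_iu^*$ are known:
\[\sU(u)\to\sU(ue_1),\sU(ue_2),\sM(e_2,e_1)\,.\]
\item $\sU(u),\sU(v)\to\sU(v'u),\sU(v)$, where $v'\in\{v,v^*\}$ has source projection $f$. Also $\sU(u)\to\sU(tut')$ for known partial isometries with $t^*t=f$ and $t't'^*=e$.
\item $\sU(p)\to\sS(p)$ for a projection $p$. Also, $\sU(u)$ may be removed and $u$ added to the constants.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to express the old coordinates as continuous functions of the new ones near the base point, depending on a parameter $\delta>0$, with two properties. First, the image of the new base point tends to the old base point as $\delta\to0$. Second, the new coordinates and constants lie in the unital $C^*$-algebra generated by the old ones. Composing with $\Phi$ for small $\delta$ then proves the claim.

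For (a) and (f), use the evident bijections. For (b), take $x=\delta\sum_j(jp_j+h_j)$ with $h_j\in\sS(p_j)$ and $\|h_j\|<\frac12$. The $p_j$ are spectral projections of $x$ for isolated parts of its spectrum, and we then recover the $h_j$.

For (c), take $x=\delta(f+h)w$ with $w\in\sU(u)$, $h\in\sS(f)$ and $\|h\|<1$. Then $(xx^*)^{1/2}=\delta(f+h)$ is invertible in $fAf$, so $f,h,w\in C^*(x)$. For (d), given $w\in\sU(u)$ and $z\in\sM(f,e)$ with $\|z\|<1$, take
\[
x=\delta w\big(e+\operatorname{Re}(w^*z)\big)\in\sM(f,e),\qquad h=\operatorname{Im}(w^*z)\in\sS(e)\,.
\]
Polar decomposition recovers $w$ and $\operatorname{Re}(w^*z)$ from $x$, and $z=w(w^*z)$.

For (e), given $w_i\in\sU(ue_i)$ and $z\in\sM(e_2,e_1)$ with $\|z\|<1$, take
\[
w=(w_1+w_2)\big((e_1-z^*z)^{1/2}+z-z^*+(e_2-zz^*)^{1/2}\big)\,.
\]
The second factor is a unitary in $eAe$, so $w\in\sU(u)$. Put $f_i=ue_iu^*$. Polar decomposition recovers $w_i$ from $f_iwe_i$, and $z=w_2^*we_1$. For (g), take $w=p\exp(ih)$ with $h\in\sS(p)$ small, respectively $w=u$.
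\end{proof}

\section{Groupoids with no finite orbits}\label{sec:infinite}

In this section and the next, $X$ is compact, $A=C^*(G)$, and $E$ is an open generating subset of $G$ containing $X$. The lemmas of this section hold whether or not $G$ has finite orbits.

A \emph{castle} is a finite family $\CC=\{t^T_{ij}:1\le i,j\le n_T\}_T$ of non-empty bisections that form a system of matrix units, such that the \emph{levels} $t^T_{ii}$ partition $X$. The levels with a fixed index $T$ make up a \emph{tower}, whose \emph{base} is $t^T_{11}$. The union $R$ of $\CC$ is an open subgroupoid of $G$ with trivial isotropy. We call its orbits \emph{classes}, and keep the word \emph{orbit} for $G$. Partitioning the bases into clopen sets gives a \emph{refinement} of $\CC$, with the same $R$. Any finitely many clopen sets are unions of levels in a suitable refinement.

\begin{defin}
A \emph{configuration} $\kappa=(\CC,L,N)$ consists of a castle $\CC$, a finite list $L$ of bisections and a finite list $N$ of linear slots. The sources and ranges of the members of $L$, and the projections occurring in $N$, must be unions of levels. The scheme of $\kappa$ has constants $\CC$ and the following slots:
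\begin{itemize}
\item $\sU(u)$ for each $u\in L$;
\item the slots in $N$, which we call \emph{free};
\item one \emph{reserve} slot $\sS(p)$ for the base $p$ of each tower.
\end{itemize}
We write $G(\kappa)$ for the open subgroupoid generated by $R$ and the members of $L$.
\end{defin}

The \emph{weight} of a slot is a function of pairs $(O,O')$ of finite unions of classes. For $\sS(p)$ it is $|p\cap O|\,|p\cap O'|$, and for $\sM(q,p)$ it is
\[|q\cap O|\,|p\cap O'|+|p\cap O|\,|q\cap O'|\,.\]
The slot $\sU(u)$ has the same weight as $\sS(s(u))$. Let $\nu$ be the total weight of the free slots, and let $\tau$ be $\nu$ plus the weights of the slots $\sU(u)$, $u\in L$. Put
\[\ell(O)\coloneqq\sum_{u\in L}|s(u)\cap O|\,.\]
On single classes, $\nu$, $\tau$ and $\ell$ depend only on the towers involved.

By Lemma~\ref{lem:moves}(a), the list $N$ is interchangeable with a standard list. This has $\nu(T,T)$ copies of $\sS(t^T_{11})$ for each tower $T$, and $\nu(T,T')$ copies of $\sM(t^{T'}_{11},t^T_{11})$ for each unordered pair of distinct towers. Hence, \emph{given any list of linear slots of total weight at most $\nu$ whose projections are unions of levels, we may assume that it is part of $N$.}

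\begin{defin}
A configuration is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $\tau(O,O)\ge c(O)$ for every finite union $O$ of classes;
\item $\tau(O,O')>0$ for all classes $O,O'$;
\item $\ell(O)\le c(O)$ for every class $O$;
\item $R$ is generated by $R\cap E$, and every member of $L$ is contained in $RER$.
\end{enumerate}
We write $\kappa\leads\kappa'$ if both are admissible, their schemes are related by $\leads$, $R\subseteq R'$ and $G(\kappa)\subseteq G(\kappa')$. A class $O$ is \emph{roomy} if $\ell(O)\le c(O)-2(|O|-1)$.
\end{defin}

The initial configuration $\kappa_0$ has castle $\{X\}$, empty $L$, and $m-1$ free slots $\sS(1)$. It is admissible, and the zero tuple carries its scheme.

We call the following three operations \emph{harmless}:
\begin{itemize}
\item refining the castle, by applying Lemma~\ref{lem:moves}(b) to the reserve slots;
\item cutting a member of $L$ into pieces, by Lemma~\ref{lem:moves}(e);
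\item multiplying a member of $L$ by bisections in $R$, by Lemma~\ref{lem:moves}(f).
\end{itemize}
The last two are preceded by a refinement that makes the relevant elements known. None of them changes $R$, $G(\kappa)$, $\tau$ or $\ell$.

\begin{lemma}\label{lem:release}
Let $\kappa$ be a configuration with castle $\CC$. After harmless operations, the following holds for all classes $O,O'$. If they lie in different towers of the original castle $\CC$, then $\nu(O,O')=\tau(O,O')$. If they lie in the same tower of $\CC$, then $\nu(O,O')\ge\tau(O,O)-\ell(O)$.
\end{lemma}

\begin{proof}
Cut the members of $L$ so that each source lies in one level of $\CC$. Then
\[(\tau-\nu)(O,O')=\sum_{u\in L}|s(u)\cap O|\,|s(u)\cap O'|\]
vanishes in the first case. In the second case it is at most $\ell(O)$, and $\tau(O,O')=\tau(O,O)$.
\end{proof}

The next lemma says that joining two classes costs nothing.

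\begin{lemma}\label{lem:merge}
Let $\kappa$ be a configuration. Let $w$ be a bisection such that $s(w)$ and $r(w)$ are disjoint and their union meets each class at most once. Suppose that $\tau(O,O')>0$ whenever $w$ joins the classes $O$ and $O'$. Then the scheme of $\kappa$ is related by $\leads$ to that of a configuration $\kappa'$ in which $R'$ is generated by $R$ and $w$, the list $L'$ is obtained by cutting $L$, and $\tau',\ell'$ are the restrictions of $\tau,\ell$.

If $\kappa$ satisfies \textup{(A3)}, then every new class is roomy. If $\kappa$ is admissible and $w$ or $w^{-1}$ lies in $RER$, then $\kappa\leads\kappa'$.
\end{lemma}

\begin{proof}
Refine so that $s(w)$ and $r(w)$ are unions of levels. Each tower then has at most one level in $s(w)\cup r(w)$. By Lemma~\ref{lem:release}, we may assume that $\nu\ge1$ on all pairs joined by $w$. Refine again so that $w$ maps levels onto levels. We may now assume that $N$ contains $\sM(q,p)$ for every level $p\subseteq s(w)$, where $q=w(p)$.

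By Lemma~\ref{lem:moves}(c) and (g), we can exchange this slot for $\sS(q)$ and the constant $wp$. The towers of $p$ and $q$ now form one tower with known matrix units. It needs only one reserve slot, so the other becomes free. For the new classes, these two new free slots together have the same weight as $\sM(q,p)$. This proves the first assertion.

If $O=O_1\sqcup O_2$ is a new class and (A3) held before, then
\[\ell(O)\le c(O_1)+c(O_2)\le c(O)-2|O_1||O_2|\le c(O)-2(|O|-1)\,.\]
The remaining conditions are immediate.
\end{proof}

We refer to this step as \emph{merging along $w$}. A point is \emph{complete} if its class is its whole orbit. The set $X_\kappa$ of complete points is closed, because the size of the class is locally constant and the size of the orbit is lower semicontinuous.

\begin{lemma}\label{lem:grow}
Let $\kappa$ be admissible and let $W\subseteq X\setminus X_\kappa$ be compact. Then finitely many merges give $\kappa\leads\kappa'$ such that the class of every point of $W$ has become strictly larger.
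\end{lemma}

\begin{proof}
Since $E$ generates $G$, some arrow in $E\cup E^{-1}$ leaves the class of any given point of $W$. By compactness there are bisections $w_1,\dots,w_l$, each contained in $E$ or $E^{-1}$, with the following properties: $s(w_i)$ lies in one level, no class meets both $s(w_i)$ and $r(w_i)$, and every class meeting $W$ meets some $s(w_i)$.

Treat $i=1,\dots,l$ in turn. Let $p$ be the clopen set of points of $s(w_i)$ whose class has not yet changed. Partition $p$ into clopen sets, each mapped by $w_i$ into one level of the current castle, and merge along the corresponding pieces of $w_i$ one after another. These merges attach classes meeting $p$ to classes meeting $w_i(p)$, and never unite two classes of the latter kind. So Lemma~\ref{lem:merge} applies each time. Afterwards every class meeting $s(w_i)$ has grown.
\end{proof}

\begin{lemma}\label{lem:store}
Let $\kappa$ be admissible, and let $V$ be the (clopen) union of the roomy classes with at least four points. Let $v\subseteq E$ be a bisection with $s(v)\subseteq V$. Then $\kappa\leads\kappa'$, where $R'=R$ and $L'$ is obtained from $L$ by adding $v$ and cutting. Moreover, $\ell'(O)<c(O)$ for every class $O\subseteq V$.
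\end{lemma}

\begin{proof}
Let $\CC$ be the castle of $\kappa$. Cut $v$ into pieces $v_i$ whose source $e_i$ and range $f_i$ each lie in one level of $\CC$. Apply Lemma~\ref{lem:release}, and refine so that the $e_i$ and $f_i$ are unions of levels. Then $\nu\ge1$ on pairs of classes in different towers of $\CC$. For $O,O'\subseteq V$ in the same tower of $\CC$,
\[\nu(O,O')\ge c(O)-\ell(O)\ge2|O|-2\ge|O|+2\,.\]
The slots $\sS(e_i)$ have total weight at most $|O|$ on pairs of the second kind, and zero elsewhere. Each single slot $\sM(f_i,e_i)$ has weight at most $1$ on pairs of the first kind, at most $2$ on pairs of the second kind, and zero elsewhere.

We can therefore apply Lemma~\ref{lem:moves}(d) for each $i$ in turn. This replaces a free slot $\sS(e_i)$ by $\sU(v_i)$ and returns $\sM(f_i,e_i)$, so $\tau$ does not change. Finally, $\ell'(O)\le c(O)-2(|O|-1)+|O|<c(O)$ for $O\subseteq V$.
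\end{proof}

\begin{lemma}\label{lem:limit}
Let $v_1,v_2,\dots$ list the bisections contained in $E$. Let $\mathcal K$ be a set of admissible configurations that contains $\kappa_0$ and is closed under refinement. Suppose that for every $\kappa\in\mathcal K$ and every $j$ there is $\kappa'\in\mathcal K$ with $\kappa\leads\kappa'$ and $v_j\subseteq G(\kappa')$. Then $A=C^*(1,a)$ for some $a\in A_\sa^m$.
\end{lemma}

\begin{proof}
By compactness, a bisection in $G(\kappa)$ is a finite sum of words in $\CC$, $L$ and their adjoints, each multiplied by a clopen set. After a refinement it therefore lies in $C^*(1,a)$ for every $a$ carrying $\kappa$. The same compactness argument shows that the $v_j$ generate $A$.

Choose $\kappa_0\leads\kappa_1\leads\cdots$ such that $v_1,\dots,v_j\in C^*(1,a)$ whenever $a$ carries $\kappa_j$. All such tuples lie in the open set
\[D_j\coloneqq\{a\in A_\sa^m:\operatorname{dist}(v_i,C^*(1,a))<1/j\text{ for }i\le j\}\,.\]
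Let $B_0$ be the closed unit ball of $A^m_\sa$. Inductively choose a closed ball $B_j\subseteq B_{j-1}\cap D_j$ of positive radius less than $1/j$ whose centre carries $\kappa_j$. The point of $\bigcap_jB_j$ has the required property.
\end{proof}

\begin{coro}\label{cor:infinite}
If an ample groupoid $G$ with compact unit space has no finite orbits, then $C^*(G)$ is singly generated.
\end{coro}

\begin{proof}
Take $m=2$ and $E=G$. There are no complete points. Three applications of Lemma~\ref{lem:grow} with $W=X$ therefore make every class roomy and of size at least four. Now use Lemmas~\ref{lem:store} and~\ref{lem:limit}.
\end{proof}

\section{Generators for the isotropy groups}\label{sec:isotropy}

A complete class cannot grow, so there we have to work without spare room.

\begin{notation}
Let $\kappa$ be admissible and let $x\in X_\kappa$. For an arrow $g$ with source in $[x]$, let $\bar g$ be the unique element of $\Gamma_x\cap RgR$. The map $g\mapsto\bar g$ is a homomorphism onto $\Gamma_x$. Let $L_x$ be the unordered list of the elements $\bar g$, with one entry for each $u\in L$ and each $g\in u$ with source in $[x]$. It has length $\ell([x])$, and $g\in G(\kappa)$ if and only if $\bar g$ lies in the subgroup generated by $L_x$.

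Moving $x$ within its orbit conjugates $L_x$ by an arrow of $R$. Harmless operations and merges do not change $L_x$.
\end{notation}

\begin{defin}
An \emph{edit} of a list $(\gamma_1,\dots,\gamma_l)$ in $\Gamma_x\cap RER$ is one of the following operations, provided that all entries stay in $RER$:
\begin{enumerate}[label=(E\arabic*)]
\item append an element of $\Gamma_x$, if $l<c(x)$;
\item replace $\gamma_i$ by $\gamma_j^{\pm1}\gamma_i$, where $j\ne i$;
\item delete an entry equal to the identity.
\end{enumerate}
A list is \emph{stuck} if it has length $c(x)$, does not generate $\Gamma_x$, and cannot be shortened by any sequence of edits. An admissible configuration is \emph{sound} if none of its lists $L_x$ is stuck.

A \emph{patch} is a compact set $Y\subseteq X_\kappa$ that meets each orbit at most once, whose points have orbits of equal size, and such that the union $[Y]$ of these orbits is open in $X_\kappa$. A \emph{section} is a continuous map $\gamma\colon Y\to G$ with $\gamma(y)\in\Gamma_y$.
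\end{defin}

\begin{lemma}\label{lem:edit}
Let $\kappa$ be admissible, $Y$ a patch and $\Omega$ an open neighbourhood of $[Y]$. Suppose that $L_y=(\gamma_1(y),\dots,\gamma_l(y))$ for all $y\in Y$, where the $\gamma_i$ are sections. Apply one of \textup{(E1)--(E3)} to this list of sections, and suppose that this is an edit at every $y\in Y$. Then there is $\kappa'$ with $\kappa\leads\kappa'$ such that
\begin{enumerate}[(i)]
\item $L'_y$ is the edited list for every $y\in Y$;
\item $L'_x=L_x$ for every $x\in X_\kappa\setminus[Y]$;
\item every new class is roomy, and $\ell'=\ell$ on every unchanged class not contained in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $\Omega$ to a clopen union of classes with $\Omega\cap X_\kappa=[Y]$. Apart from harmless operations, all changes will take place in $\Omega$. This gives (ii) and the second part of (iii). Conjugating the sections by matrix units, we may assume that $Y$ lies in the union of the bases.

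We begin with (E2) and (E3). Let $y\in Y$, and let $p\subseteq\Omega$ be a small clopen neighbourhood of $y$ in its base. Cut $L$ so that its part over the classes meeting $p$ consists of $l$ bisections, each with source a translate of $p$ and with range in one level. Multiplying by restrictions of matrix units turns these into bisections $u_1,\dots,u_l$ with source $p$ and range in the base. After reordering, $u_i$ contains $\gamma_i(y)$, and hence $\gamma_i(Y\cap p)$ if $p$ is small. The same is then possible for any clopen subset of $p$. So we can do this simultaneously for finitely many disjoint sets $p$ that cover $Y$.

If $\gamma_i$ is to be deleted, then $u_i$ contains a clopen neighbourhood $p'\subseteq X$ of $Y\cap p$. Cut off this piece and replace $\sU(p')$ by a free slot $\sS(p')$, using Lemma~\ref{lem:moves}(g).

For (E2), choose a clopen neighbourhood $p'\subseteq p$ of $Y\cap p$ such that $u_i(p')\subseteq s(u_j)\cap r(u_j)$ and $u_j^{\pm1}u_ip'\subseteq RER$. Cut $u_ip'$ from $u_i$, and cut from $u_j$ the piece with source (respectively range) $u_i(p')$. Then apply Lemma~\ref{lem:moves}(f). In both cases $R$, $G(\kappa)$ and $\tau$ are unchanged, and $\ell$ does not increase.

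Now suppose that a section $\gamma$ is to be appended. By Lemma~\ref{lem:release} and (A1), we may assume that $\nu(O,O)\ge c(O)-\ell(O)\ge1$ for all classes $O\subseteq[Y]$. Fix the resulting castle. For every base $p$ that meets $Y$, we then have a free slot $\sS(p)$ as well as the reserve slot, and $\ell<c$ on the whole tower.

For each such $p$, choose a bisection $u_p\subseteq RER$ containing $\gamma(Y\cap p)$, with source $e$ and range $f$ contained in $p\cap\Omega$. To construct it, cover $\gamma(Y\cap p)$ by bisections in $RER$ with disjoint sources $p_j\subseteq p\cap\Omega$, restrict each to the points that it maps into $p_j$, and take the union. Put
\[a\coloneqq e\setminus f,\qquad o\coloneqq e\cap f,\qquad b\coloneqq f\setminus e\,.\]
Removing from $u_p$ the arrows from $a$ to $b$ does not change $o$, which contains $Y\cap p$. So we may assume that $u_p^{-1}(b)\subseteq o$.

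Refine the castle by partitioning $p$ into $a$, $o$, $b$ and the rest. This produces a reserve slot $\sS(o)$. Splitting the free slot $\sS(p)$ produces, among others, the slots $\sS(o)$, $\sM(o,a)$, $\sM(b,o)$ and $\sM(b,a)$. By Lemma~\ref{lem:moves}(a), these five slots combine to $\sM(f,e)$. Exchange this for $\sU(u_p)$ and $\sS(f)$ by Lemma~\ref{lem:moves}(c). Finally, split $\sS(o)$ off from $\sS(f)$ and return it to the reserve.

We have added $u_p$ to $L$. The change in $\tau$ is the weight of $\sS(e)$ plus that of $\sS(f)$ minus that of $\sM(f,e)$. At $(O,O')$ this equals
\begin{equation}\label{eq:defect}
\big(|a\cap O|-|b\cap O|\big)\big(|a\cap O'|-|b\cap O'|\big)\,.
\end{equation}
It is non-negative when $O=O'$, so (A1) persists. So do (A3) and (A4). Condition (A2) can fail only when one class meets $a$ and the other meets $b$.

To repair this, once all the bases $p$ have been treated, merge along the union of the restrictions of $u_p$ to $u_p^{-1}(b)$. Lemma~\ref{lem:merge} applies, because \eqref{eq:defect} vanishes when one of the two classes meets $o$. After the merge, every class contains an old class that meets none of the sets $b$, and $\tau$ has not decreased on pairs of such old classes. Hence (A2) holds again. The other conditions are preserved, and the new classes are roomy.
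\end{proof}

The hypotheses of Theorems~\ref{thm:edges} and~\ref{thm:abelian} enter only through the next lemma. From now on we assume one of the following:
\begin{enumerate}[label=(H\arabic*)]
\item over each finite orbit $O$, the set $E$ has fewer than $c(O)+|O|$ arrows that are not units;
\item $E=G$, the isotropy groups on finite orbits are torsion-free abelian, and \eqref{eq:rank} holds.
\end{enumerate}

\begin{lemma}\label{lem:plan}
Let $\kappa$ be sound, let $x\in X_\kappa$, and let $K\subseteq\Gamma_x$ be finite. Then some sequence of edits turns $L_x$ into a list $(\gamma_1,\dots,\gamma_l)$ such that $K\subseteq\langle\gamma_1,\dots,\gamma_l\rangle$, and such that $(\gamma_1(y),\dots,\gamma_l(y))$ is not stuck for any $y\in X_\kappa$ close to $x$.
\end{lemma}

\begin{proof}
Write $c=c(x)$ and assume (H1). By (A4), at least $|[x]|-1$ of the non-unit arrows of $E$ over $[x]$ lie in $R$. So the generating set $\Gamma_x\cap RER$ of $\Gamma_x$ has at most $c$ elements other than the identity. Using (E2) and (E3) we can remove identities and repetitions from any list, and then we can append the missing generators. This also shows that no list at any complete point is stuck.

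Now assume (H2), and write $\Gamma_x$ additively. Suppose that $\sum_ik_i\gamma_i=0$ is a non-trivial relation among the entries of a list. Edits (E2) allow us to run the Euclidean algorithm on the coefficients until only one is non-zero. The corresponding entry is then $0$, since $\Gamma_x$ is torsion-free, and we can delete it. Thus every list can be \emph{reduced} to a linearly independent list that generates the same subgroup. In particular, dependent lists are not stuck.

If $\rank\Gamma_x<c$, reduce $L_x$ and append the elements of $K$ one at a time, reducing after each. The final list has length less than $c$, so it is nowhere stuck.

If $\rank\Gamma_x=c$, then $x$ is tame and $\Gamma_x\cong\Z^c$. We claim that $L_x$ can be edited to a basis. If it is not already a basis then, not being stuck, it can be edited to an independent list of length $l<c$. Let $\Delta$ be the direct summand of rank $l$ that contains this list. Append generators of $\Delta$ one at a time, reducing to length $l$ after each. This gives a basis of $\Delta$, which we extend to a basis of $\Gamma_x$ by (E1). By tameness, its image in $\Gamma_y$ is generating or dependent for complete $y$ close to $x$, so it is not stuck.
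\end{proof}

\section{The proof}\label{sec:proof}

Subsection~\ref{subsec:upper} combines the preceding lemmas to give the upper bounds, and Subsection~\ref{subsec:lower} proves the matching lower bounds. Subsection~\ref{subsec:kgraphs} applies the results to higher-rank graphs.

\subsection{Upper bounds}\label{subsec:upper}
We continue to assume that $X$ is compact and that (H1) or (H2) holds.

\begin{prop}\label{prop:round}
Let $\kappa$ be sound and let $v$ be a bisection. Then there is a sound $\kappa'$ with $\kappa\leads\kappa'$ such that, for every $g\in v\setminus G(\kappa')$, the class of $s(g)$ in $\kappa'$ is roomy and strictly larger than its class in $\kappa$.
\end{prop}

\begin{proof}
Let $B$ be the compact set of complete points that lie in the bases. For $x\in B$, apply Lemma~\ref{lem:plan} with $K=\{\bar g:g\in v,\ s(g)\in[x]\}$. For $y\in B$ close to $x$, both $L_y$ and the corresponding set $K$ are obtained from those at $x$ by the extension $\gamma\mapsto\gamma(y)$ of Notation~\ref{not:orbits}. Finitely many relations persist near $x$, and $RER$ is open. So the same sequence of edits is valid on a neighbourhood of $x$ in $B$. At each point of this neighbourhood, the final list is not stuck and generates a subgroup containing the corresponding set $K$.

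Partition $B$ into finitely many relatively clopen sets, each lying in one such neighbourhood and in one base. These sets are patches. Carry out the edits patch by patch using Lemma~\ref{lem:edit}. Each time, let $\Omega$ be the clopen set of points whose class is still the same as in $\kappa$. The complete points in $\Omega$ are exactly those of $X_\kappa$, so our sets remain patches. By part (iii) of that lemma, a new class is roomy when it is created, and stays roomy until it is absorbed into another new class.

Call the result $\kappa_1$. Its lists at points of $X_\kappa$ are not stuck. Any other complete class is roomy and has at least two points, so its list is too short to be stuck. Hence $\kappa_1$ is sound. Moreover, $G(\kappa_1)$ contains every arrow of $v$ with source in $X_\kappa$.

Let $W$ be the set of points of $s(v\setminus G(\kappa_1))$ whose class has not changed. It is compact and contains no complete point of $\kappa_1$. Apply Lemma~\ref{lem:grow} to $W$ to obtain $\kappa'$. The new classes are roomy and the existing lists are unchanged, so $\kappa'$ is sound and has the required property.
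\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges} and of sufficiency in Theorem~\ref{thm:abelian}]
As explained in Section~\ref{sec:prelims}, we may assume that $X$ is compact. After adding $X$ to $E$, respectively taking $E=G$, we have (H1) or (H2).

Let $\kappa$ be sound and let $v\subseteq E$ be a bisection. Apply Proposition~\ref{prop:round} three times to obtain $\kappa'$. Every arrow of $v\setminus G(\kappa')$ then has its source in a roomy class with at least four points. Apply Lemma~\ref{lem:store} to the restriction of $v$ to the union of such classes. This gives $\kappa''$ with $v\subseteq G(\kappa'')$. It is sound, since every list that has changed is too short to be stuck. As $\kappa_0$ is sound, Lemma~\ref{lem:limit} applies to the set of sound configurations.
\end{proof}

\subsection{Lower bounds}\label{subsec:lower}
Fix $n$ and put $c=(m-1)n^2$. The irreducible $m$-tuples of self-adjoint $n\times n$ matrices form an open subset of a real vector space of dimension $mn^2$. The compact connected group $PU(n)$ acts freely on this set by conjugation. The quotient $Q$ is therefore an orientable smooth manifold of dimension $c+1$. It has no compact component, since adding scalars to the first matrix makes its trace unbounded.

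Let $Z$ be a compact Hausdorff space. A tuple of $m$ self-adjoint generators of $C(Z)\otimes M_n$ takes irreducible and pairwise inequivalent values. It therefore defines an embedding $Z\to Q$.

The next lemma is a standard consequence of duality (compare \cite{MP}). We use integral \v Cech cohomology. Recall that $\check H^j(\widehat\Gamma)\cong\bigwedge^j\Gamma$, naturally in the torsion-free abelian group $\Gamma$; this follows from the case of tori by continuity.

\begin{lemma}\label{lem:duality}
Let $K\subseteq W\subseteq Q$ be compact. Then $\check H^{c+1}(K)=0$, and the cokernel of $\check H^c(W)\to\check H^c(K)$ is free abelian. In particular, if $\Gamma$ is torsion-free abelian and $\gen(C(\widehat\Gamma)\otimes M_n)\le m$, then $\rank\Gamma\le c$.
\end{lemma}

\begin{proof}
Duality in orientable manifolds \cite[Theorem~6.2.17]{Spanier} gives
\[\check H^{c+1}(K)\cong H_0(Q,Q\setminus K),\qquad \check H^{c+1}(W,K)\cong H_0(Q\setminus K,Q\setminus W)\,.\]
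The first group vanishes, because $K$ contains no component of $Q$. The second is free abelian, and the cokernel embeds in it. Finally, $\bigwedge^{c+1}\Gamma\ne0$ if $\rank\Gamma>c$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:abelian}]
Let $a$ be an $m$-tuple of self-adjoint generators of $C^*(G)$, and let $|[x]|=n$. For $y$ as in Notation~\ref{not:orbits} and $\chi\in\widehat\Gamma_y$, let $\pi_{y,\chi}$ be $\pi_y$ followed by evaluation at $\chi$. The map $\chi\mapsto\pi_{y,\chi}(a)$ induces an embedding $f_y\colon\widehat\Gamma_y\to Q$. By Lemma~\ref{lem:duality}, $\rank\Gamma_y\le c$.

Suppose that $\rank\Gamma_x=c$. Put $K=f_x(\widehat\Gamma_x)$, and let $W$ be a neighbourhood of $K$ that is a compact manifold with boundary. By Lemma~\ref{lem:duality}, the rank one group $\bigwedge^c\Gamma_x$ has a finitely generated subgroup with free quotient. So it is finitely generated. An inclusion of free abelian groups of rank $c$ has the same index as the inclusion of their $c$-th exterior powers. It follows that $\Gamma_x$ is finitely generated. Thus $K$ is a torus, and we may choose $W$ so that it retracts onto $K$. Then $f_x^*\colon H^c(W)\to H^c(\widehat\Gamma_x)$ is surjective.

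If $x$ is not tame, there are points $y$ arbitrarily close to $x$, with $|[y]|=n$, for which $\theta_y$ is injective but not surjective. For these points $\rank\Gamma_y=c$, so $\Gamma_y\cong\Z^c$ by the previous paragraph. The image of $\theta_y$ therefore has finite index $d_y\ge2$.

For a fixed bisection $u$, the formula for $\pi_y$ gives $\pi_{y,\chi}(u)=\pi_{x,\chi\circ\theta_y}(u)$ for all $\chi$, once $y$ is close to $x$. By density,
\[\sup_\chi\|\pi_{y,\chi}(a)-\pi_{x,\chi\circ\theta_y}(a)\|\to0\qquad\text{as }y\to x\,.\]
For $y$ close to $x$, the line segments joining these tuples consist of irreducible tuples whose classes lie in $W$. So $f_y$ is homotopic in $W$ to $f_x\circ\widehat\theta_y$. The image of $f_y^*\colon H^c(W)\to H^c(\widehat\Gamma_y)\cong\Z$ is then $d_y\Z$. This contradicts Lemma~\ref{lem:duality} for the compact set $f_y(\widehat\Gamma_y)\subseteq W$.
\end{proof}

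We can now show that Theorem~\ref{thm:edges} is sharp. Let $X$ be a second countable, locally compact, zero-dimensional Hausdorff space, and let $(\alpha_j)_{j\in J}$ be countably many homeomorphisms between open subsets of $X$. They define a partial action of the free group $\F_J$, in which a reduced word acts by the corresponding composition on its largest domain (see \cite{Exel}).

\begin{coro}\label{cor:free}
Let $m\ge2$. The full crossed product $C_0(X)\rtimes\F_J$ is generated by $m$ self-adjoint elements if and only if every finite orbit $O$ satisfies
\[\sum_{j\in J}|O\cap\operatorname{dom}\alpha_j|<(m-1)|O|^2+|O|\,.\]
\end{coro}

\begin{proof}
The crossed product is the $C^*$-algebra of the transformation groupoid \cite{Abadie}, so the condition is sufficient by Theorem~\ref{thm:edges}. Let $e$ denote the left-hand side. The isotropy group at a point of $O$ is the fundamental group of a connected graph with $|O|$ vertices and $e$ edges. It is free of rank $e-|O|+1$. Hence $C(\T^r)\otimes M_{|O|}$ is a quotient of the crossed product for every finite $r\le e-|O|+1$, and Lemma~\ref{lem:duality} gives necessity.
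\end{proof}

For $m=2$ and $k$ globally defined homeomorphisms, the condition reads $|O|\ge k$.

\subsection{Higher-rank graphs}\label{subsec:kgraphs}
We recall the groupoid model from \cite{FMY,Yeend}. A countable finitely aligned $k$-graph $\Lambda$ has a boundary-path space $\partial\Lambda$, and each $x\in\partial\Lambda$ has a degree $d(x)\in(\N\cup\{\infty\})^k$. For $p\in\N^k$, the shift $\sigma^p$ is defined and continuous on $\{x:d(x)\ge p\}$. It lowers degrees by $p$, and $\sigma^p\sigma^q=\sigma^{p+q}$. The set
\[G_\Lambda=\{(x,p-q,y):\sigma^px=\sigma^qy\}\]
is an ample groupoid on which the middle coordinate is continuous, and $C^*(\Lambda)\cong C^*(G_\Lambda)$. If $\Lambda$ is row-finite with no sources, every coordinate of every $d(x)$ is infinite.

\begin{proof}[Proof of Theorem~\ref{thm:kgraph}]
The condition on quotients is necessary by Lemma~\ref{lem:duality}. For the converse, let $|[x]|=n$, and regard $\Gamma_x$ as a subgroup of $\Z^k$. The set $I(x)=\{i:d(x)_i=\infty\}$ is constant on $[x]$, and comparing degrees gives $\Gamma_x\subseteq\Z^{I(x)}$.

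For $i\in I(x)$, the shift $\sigma_i$ in direction $i$ maps the $n$-point set $[x]$ to itself. Hence $\sigma_i^{n+n!}=\sigma_i^n$ on $[x]$. It follows that $n!\,\Z^{I(x)}\subseteq\Gamma_x$, so $\Gamma_x\cong\Z^{|I(x)|}$. Define $p\in\N^k$ by $p_i=n$ for $i\in I(x)$ and $p_i=d(x)_i$ otherwise. For $g\in\Z^{I(x)}$ with positive and negative parts $g^\pm$, we have
\begin{equation}\label{eq:period}
g\in\Gamma_x\iff\sigma^{p+g^+}x=\sigma^{p+g^-}x\,.
\end{equation}
Indeed, if $\sigma^{t+g^+}x=\sigma^{t+g^-}x$ for some $t$, we may increase $t$ to an element of $p+n!\,\N^{I(x)}$ and then use periodicity.

Suppose that $|I(x)|\le c(x)$ for every $x$ with finite orbit. We show that $x$ is tame whenever equality holds. Let $y$ be close to $x$ with $|[y]|=n$. Then $\theta_y$ is an inclusion $\Gamma_x\subseteq\Gamma_y$, so $I(x)\subseteq I(y)$. Since $|I(y)|\le c(y)=|I(x)|$, the two sets agree.

Let $j\notin I(x)$, and let $t_1,\dots,t_n$ be as in Notation~\ref{not:orbits}. By continuity of the middle coordinate, $d(t_i(y))_j-d(t_i(x))_j$ does not depend on $i$. The $j$-th coordinate of the degree has minimum $0$ on each of the two orbits, so this difference is $0$. Thus $d(y)=d(x)$, and \eqref{eq:period} holds at $y$ with the same $p$. Failure of the equation in \eqref{eq:period} is an open condition, and only finitely many cosets of $n!\,\Z^{I(x)}$ need to be checked. Hence $\Gamma_y=\Gamma_x$ for $y$ close to $x$, and $x$ is tame.

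By Theorem~\ref{thm:abelian}, we conclude that $\gen(C^*(\Lambda))\le m$ if and only if
\begin{equation}\label{eq:final}
|I(x)|\le(m-1)\,|[x]|^2\quad\text{for every $x$ with finite orbit.}
\end{equation}
Each finite orbit gives a quotient $C(\T^{|I(x)|})\otimes M_{|[x]|}$, so the condition on quotients implies \eqref{eq:final}. Also, \eqref{eq:final} always holds for $m=k+1$.

Finally, suppose that $\Lambda$ is row-finite with no sources. For $m=2$, condition \eqref{eq:final} says that no orbit has fewer than $\sqrt k$ points. An orbit with $n$ points gives an irreducible representation of dimension $n$. Conversely, take a non-zero representation of dimension $n$. The support of its restriction to $C_0(\partial\Lambda)$ is a non-empty invariant set with at most $n$ points. This completes the proof.
\end{proof}

\begin{remark}
The argument uses the projections of $C_0(X)$ throughout, so it does not cover unit spaces of positive dimension. It gives the existence of generators and makes no claim about their density. For general isotropy groups on finite orbits, Theorem~\ref{thm:edges} is only a sufficient condition. An exact criterion in that generality would have to determine $\gen(C^*(\Gamma))$ for every countable group $\Gamma$.
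\end{remark}

\begin{thebibliography}{99}

\bibitem{Abadie} F.~Abadie, On partial actions and groupoids, \emph{Proc. Amer. Math. Soc.} 132 (2004), 1037--1047.

\bibitem{BCC} B.~Bouwen, J.~Castillejos and J.~Curda, The generator problem for $C^*$-algebras with comparison, arXiv:2610.13792.

\bibitem{CGW} J.~Curda, J.~Gonzales and V.~Wu, Graph $C^*$-algebras are singly generated, arXiv:2601.01249.

\bibitem{ELN1} G.~A. Elliott, C.~G. Li and Z.~Niu, A simple separable $C^*$-algebra which is not singly generated, arXiv:2608.13707.

\bibitem{ELN2} G.~A. Elliott, C.~G. Li and Z.~Niu, On the generators of separable unital $C^*$-algebras, arXiv:2610.17411.

\bibitem{ELN3} G.~A. Elliott, C.~G. Li and Z.~Niu, Single generation of transformation group algebras, arXiv:2610.21037.

\bibitem{Exel} R.~Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Amer. Math. Soc., 2017.

\bibitem{FMY} C.~Farthing, P.~S. Muhly and T.~Yeend, Higher-rank graph $C^*$-algebras: an inverse semigroup and groupoid approach, \emph{Semigroup Forum} 71 (2005), 159--187.

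\bibitem{Gaboriau} D.~Gaboriau, Co\^ut des relations d'\'equivalence et des groupes, \emph{Invent. Math.} 139 (2000), 41--98.

\bibitem{LNR} C.~G. Li, Z.~Niu and V.~M. Ruzicka, Villadsen algebras are singly generated, arXiv:2604.07688.

\bibitem{Ma} X.~Ma, A single generation theorem for simple unital $C^*$-algebras with CPoU and comparison, arXiv:2610.28478.

\bibitem{MP} W.~H. Meeks III and J.~Patrusky, Representing codimension-one homology classes by embedded submanifolds, \emph{Pacific J. Math.} 68 (1977), 175--176.

\bibitem{Nagisa} M.~Nagisa, Single generation and rank of $C^*$-algebras, \emph{Adv. Stud. Pure Math.} 38 (2004), 135--143.

\bibitem{OZ} C.~L. Olsen and W.~R. Zame, Some $C^*$-algebras with a single generator, \emph{Trans. Amer. Math. Soc.} 215 (1976), 205--217.

\bibitem{Paterson} A.~L.~T. Paterson, \emph{Groupoids, inverse semigroups, and their operator algebras}, Birkh\"auser, 1999.

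\bibitem{Renault} J.~Renault, Cuntz-like algebras, in \emph{Operator theoretical methods}, Theta, Bucharest, 2000, 371--386.

\bibitem{Shen} J.~Shen, Type $\mathrm{II}_1$ factors with a single generator, \emph{J. Operator Theory} 62 (2009), 421--438.

\bibitem{Spanier} E.~H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem{T21} H.~Thiel, The generator rank of $C^*$-algebras, \emph{J. Funct. Anal.} 280 (2021); arXiv:1210.6608.

\bibitem{T23} H.~Thiel, The generator rank of subhomogeneous $C^*$-algebras, \emph{Canad. J. Math.} 75 (2023); arXiv:2006.03624.

\bibitem{TW} H.~Thiel and W.~Winter, The generator problem for $\mathcal Z$-stable $C^*$-algebras, \emph{Trans. Amer. Math. Soc.} 366 (2014), 2327--2343.

\bibitem{Yeend} T.~Yeend, Groupoid models for the $C^*$-algebras of topological higher-rank graphs, \emph{J. Operator Theory} 57 (2007), 95--120.

\end{thebibliography}

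\end{document}
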